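\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\cC}{\mathbb{C}}
\newcommand{\cE}{\mathbb{E}}
\newcommand{\cM}{\mathbb{M}}
\newcommand{\Cex}{\cC_{\mathrm{ex}}}
\newcommand{\psh}{\widehat{\cC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ho}{Ho}

\title{Fullness and local cartesian closure via presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Emmenegger proved that the exact completion of a category with weak finite limits and dependent full diagrams is locally cartesian closed. We give a short proof, which shows that the completion is closed under the dependent products of presheaves. We also give a direct proof of his application to model categories: if every object of a right proper model category is cofibrant, then a weak dependent product of fibrations between fibrant objects is already a dependent full diagram in the homotopy category.
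\end{abstract}

\maketitle

\section{Introduction}

Carboni and Vitale associated an exact category $\Cex$ with every category $\cC$ that has weak finite limits~\cite{CV}. When the limits of $\cC$ are genuine, Carboni and Rosolini showed that $\Cex$ is locally cartesian closed exactly when $\cC$ has weak dependent products~\cite{CR}. Their argument does not extend to weak limits~\cite{EmLcc}, and so it does not reach the homotopy category of spaces, for which Gran and Vitale had raised the question~\cite{GV}. Emmenegger settled that case by means of \emph{dependent full diagrams}, a categorical form of Aczel's Fullness Axiom~\cite{Aczel}. His main theorem says that $\Cex$ is locally cartesian closed whenever $\cC$ has such diagrams~\cite[Theorem~3.7]{EmFull}. He then finds them in a large class of homotopy categories~\cite[Theorem~4.10]{EmFull}. We reprove both results under their original hypotheses.

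The proof in~\cite{EmFull} builds the structure of $\Cex$ in stages. Universal quantifiers are defined in $\cC$ and moved to $\Cex$ by an adjoint lifting theorem. Non-indexed full diagrams are produced in the slices of $\cC$. Their single-valued part is cut out, given an evaluation arrow and shown to be weakly universal. Two arguments from~\cite{EmLcc} then turn this into exponentials over projective objects and, by descent, over all objects.

We start instead from the dependent product $\Pi$ in presheaves on $\cC$, which already has its evaluation and its universal property, and ask only whether it lies in $\Cex$. A dependent full diagram presents $\Pi$ as a subquotient of an object of multi-valued sections. A single relation $K$, that of agreeing wherever the arguments agree, gives both the subobject and the quotient, so $\Pi$ lies in $\Cex$ if $K$ does. For the dependent product of a mono, $K$ is the total relation. In general, $K$ is the dependent product of a mono. Besides elementary facts on presheaves, this argument uses only that $\cC$ is a projective cover of the exact category $\Cex$.

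Several of the ingredients are known. The description of $\Cex$ by presheaves is due to Hu and Tholen~\cite{HT}. That Fullness yields function sets, because functions are minimal among total relations, is Aczel's observation. According to~\cite{EmFull}, the idea of applying it to exact completions is Palmgren's, and it is carried out for well-pointed categories with finite products in~\cite{EP}. Van den Berg and Moerdijk study a related axiom in Heyting categories, where universal quantifiers are given from the start~\cite{BM08}. Describing a function space by a partial equivalence relation is familiar from setoids and realisability.

The closest argument we know is Maruyama's reconstruction of dependent products in higher exact completions~\cite[Section~2.2]{Mar}. It also identifies them with those of an ambient topos, treats monos first, and regards equality of codes as a simpler dependent product. However, it assumes codes that come with a single-valued evaluation. A full diagram has no such evaluation, and producing one is the central step of Emmenegger's proof~\cite[Lemma~2.6]{EmFull}. What we add is that this step, together with the construction of quantifiers that precedes it, can be omitted: the reduction to monos works directly on multi-valued codes.

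For homotopy categories, the proof in~\cite{EmFull} passes through the path categories and weak homotopy $\Pi$-types of~\cite{BM18}. It replaces a weak dependent product by a fibrant one and extends the evaluation using a theorem on homotopy diagonal fillers. We leave the weak dependent product as it is, and then ordinary homotopy lifting suffices.

Section~\ref{sec:codes} contains the argument in presheaves. In Section~\ref{sec:full} we obtain codes from dependent full diagrams, which proves the main theorem. Section~\ref{sec:ho} deals with model categories.

\section{Codes for sections}
\label{sec:codes}

Throughout this section and the next, $\cC$ is a category with weak finite limits. We call regular epis \emph{covers}. From~\cite{CV} we use that $\Cex$ is exact and contains $\cC$ as a full subcategory, that objects of $\cC$ are projective with respect to covers, and that every object of $\Cex$ is covered by one of them.

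We take $\cC$ to be small, which is no restriction (see Remark~\ref{rem:size}). Let $\psh$ be the topos of presheaves on $\cC$, and identify $\cC$ with the representables. Covers in $\psh$ are the pointwise surjections. In particular, a commutative square in $\cC$ is a weak pullback if and only if its comparison arrow to the pullback in $\psh$ is a cover. The following lemma is well known~\cite{HT}.

\begin{lem}\label{lem:emb}
The functor $N\colon\Cex\to\psh$ given by $NA=\Cex(-,A)$ is full and faithful, and preserves finite limits and covers.
\end{lem}

\begin{proof}
Hom-functors preserve limits, and those of projective objects preserve covers. Given $\varphi\colon NA\to NB$, choose covers $p\colon X\to A$ and $\pair{z_1,z_2}\colon Z\to X\times_AX$ with $X,Z$ in $\cC$. By naturality $\varphi(p)z_1=\varphi(pz_1)=\varphi(pz_2)=\varphi(p)z_2$, so $\varphi(p)=tp$ for a unique $t\colon A\to B$. Since $Np$ is epic, this equation is equivalent to $\varphi=Nt$.
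\end{proof}

Let $\cE\subseteq\psh$ be the essential image of $N$. It is a full subcategory equivalent to $\Cex$, with the following properties.
\begin{itemize}
\item[(E1)] $\cE$ contains $\cC$ and is closed under finite limits, and each of its objects is covered by an object of $\cC$.
\item[(E2)] If $D\to F$ is a cover in $\psh$, and $D$ and $D\times_FD$ are in $\cE$, then $F$ is in $\cE$.
\end{itemize}
For (E2), exactness makes $D\times_FD$ the kernel pair of a cover $D\to Q$ in $\cE$. By Lemma~\ref{lem:emb} this is a cover in $\psh$ with the same kernel pair as $D\to F$, so $F\cong Q$.

We use the internal language of the topos $\psh$~\cite[Chapter~VI]{MM}, writing fibres with subscripts. For arrows $B\xrightarrow{g}A\xrightarrow{f}I$, the dependent product $\Pi_fg\to I$ in $\psh$ has as its fibre over $i$ the sections $A_i\to B_i$ of $g$. Externally, an element of $(\Pi_fg)(T)$ is an arrow $T\to I$ together with an arrow $T\times_IA\to B$ over $A$. If $g$ is the inclusion of a subobject, then $\Pi_fg$ is the subobject $\{i\in I\mid\forall z\in A_i.\ z\in B\}$.

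\begin{defin}\label{def:codes}
A \emph{system of codes} for arrows $B\xrightarrow{g}A\xrightarrow{f}I$ in $\cE$ is a commutative diagram
\[
\xymatrix@C=3em@R=1.6em{
B\ar[dr]_g & V\ar[l]_b\ar[d]^a\ar[r]^p & U\ar[d]\\
& A\ar[r]_f & I}
\]
in $\cE$ such that
\begin{itemize}
\item[(C1)] $\pair{p,a}\colon V\to U\times_IA$ is a cover;
\item[(C2)] for every $T\to I$ with $T$ in $\cC$ and every $s\colon T\times_IA\to B$ over $A$, there is $h\colon T\to U$ over $I$ such that $b(v)=s(t,a(v))$ for all $(t,v)\in T\times_UV$.
\end{itemize}
\end{defin}

Thus $u\in U_i$ describes a multi-valued section, which sends $a(v)$ to $b(v)$ for each $v\in V_u$. We do not require $b$ to factor through $U\times_IA$.

\begin{prop}\label{prop:closed}
If every composable pair in $\cE$ has a system of codes, then $\cE$ is closed under dependent products in $\psh$.
\end{prop}

\begin{proof}
Take a system of codes for $g$ and $f$, and put $\Pi=\Pi_fg$. Say that $u\in U_i$ \emph{codes} $s\in\Pi_i$ if $b(v)=s(a(v))$ for all $v\in V_u$. Define presheaves
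\begin{align*}
D&=\{(u,s)\in U\times_I\Pi\mid u\text{ codes }s\},\\
K&=\{(u,u')\in U\times_IU\mid\forall v\in V_u\ \forall v'\in V_{u'}.\ a(v)=a(v')\Rightarrow b(v)=b(v')\}.
\end{align*}
By (C1), each $u$ codes at most one section, so $D\to U$ is monic. Condition (C2) says that $D\to\Pi$ is pointwise surjective.

We claim that $(u,u')\in K$ if and only if $u$ and $u'$ code a common section. If both code $s$, then $a(v)=a(v')$ gives $b(v)=s(a(v))=s(a(v'))=b(v')$. Conversely, let $(u,u')\in K$ lie over $i$, and let $z\in A_i$. By (C1), both $V_u$ and $V_{u'}$ have elements over $z$. Each such element of $V_u$ has the same image under $b$ as each such element of $V_{u'}$, so $b$ takes a single value $s(z)$ on all of them. By unique choice this defines a function $s$ on $A_i$. It is a section because $gb=a$, and both $u$ and $u'$ code it.

It follows that $D\times_\Pi D\cong K$ and $D\cong\{u\in U\mid(u,u)\in K\}$. By (E1) and (E2),
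\begin{equation}\label{eq:key}
\text{if $K$ is in $\cE$, then $\Pi$ is in $\cE$.}
\end{equation}

If $g$ is monic, then $K=U\times_IU$, again because $gb=a$. So~\eqref{eq:key} shows that $\cE$ contains the dependent product of any of its monos along any of its arrows. For arbitrary $g$, the formula defining $K$ exhibits it as the dependent product of the pair
\[
V\times_BV\hookrightarrow V\times_AV\xrightarrow{\ p\times p\ }U\times_IU
\]
in $\cE$, whose first arrow is monic. Hence $K$ is in $\cE$, and by~\eqref{eq:key} so is $\Pi$.
\end{proof}

\section{Codes from dependent full diagrams}
\label{sec:full}

We first state Emmenegger's definition, with the commutativity conditions written out.

\begin{defin}[{\cite[Definition~3.1]{EmFull}}]\label{def:full}
Let $Y\xrightarrow{m}X\xrightarrow{n}J$ be arrows in $\cC$. A \emph{diagram over $m,n$} is a commutative diagram
\[
\xymatrix@C=3em@R=1.6em{
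Y\ar[dr]_m & V\ar[l]_e\ar[d]^q\ar[r]^p & U\ar[d]^w\\
& X\ar[r]_n & J}
\]
in $\cC$ whose square is a weak pullback. It is a \emph{dependent full diagram} if, for each diagram $(U',V',w',p',q',e')$ over $m,n$, one can find $h\colon U'\to U$, a weak pullback $U'\xleftarrow{r_1}P\xrightarrow{r_2}V$ of $h$ and $p$, and $k\colon P\to V'$ with
\begin{equation}\label{eq:full}
wh=w',\qquad p'k=r_1,\qquad e'k=er_2.
\end{equation}
We say that $\cC$ \emph{has dependent full diagrams} if there is one over every composable pair.
\end{defin}

The remaining commutativity condition, $q'k=qr_2$, follows by composing the last equation with $m$.

\begin{lem}\label{lem:codes}
If $\cC$ has dependent full diagrams, then every pair $B\xrightarrow{g}A\xrightarrow{f}I$ in $\cE$ has a system of codes.
\end{lem}

\begin{proof}
Using (E1), choose in turn covers
\[
\iota\colon J\to I,\qquad\pair{n,\alpha}\colon X\to J\times_IA,\qquad\pair{m,\beta}\colon Y\to X\times_AB
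\]
with $J,X,Y$ in $\cC$, and take a dependent full diagram over $m,n$. Regard $U$ as an object over $I$ by $\iota w$, and put $a=\alpha q$ and $b=\beta e$. Then $gb=a$ and $fa=\iota wp$. Condition (C1) holds because $\pair{p,a}$ is the composite of covers
\[
V\longrightarrow U\times_JX\longrightarrow U\times_J(J\times_IA)\cong U\times_IA.
\]

Let $T\to I$ and $s$ be as in (C2), and lift $T\to I$ along $\iota$ to $w'\colon T\to J$. The object
\[
S=\{(t,y)\in T\times_JY\mid\beta(y)=s(t,\alpha m(y))\}
\]
is in $\cE$ by (E1). The arrow $S\to T\times_JX$ induced by $m$ is a cover, being the pullback of $\pair{m,\beta}$ along $(t,x)\mapsto(x,s(t,\alpha(x)))$. So any cover $\pair{p',e'}\colon V'\to S$ with $V'$ in $\cC$ gives a diagram $(T,V',w',p',me',e')$ over $m,n$.

Fullness now provides $h\colon T\to U$ over $J$, a cover $\pair{r_1,r_2}\colon P\to T\times_UV$, and $k$ with $\pair{r_1,er_2}=\pair{p',e'}k$. Hence $(t,e(v))\in S$ for all $(t,v)\in T\times_UV$. This is the equation $b(v)=s(t,a(v))$ required in (C2).
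\end{proof}

\begin{theor}[{\cite[Theorem~3.7]{EmFull}}]\label{thm:main}
The exact completion of a category with weak finite limits and dependent full diagrams is locally cartesian closed.
\end{theor}

\begin{proof}
Let $f\colon A\to I$ be in $\cE$. By (E1), Lemma~\ref{lem:codes} and Proposition~\ref{prop:closed}, the adjunction $f^*\dashv\Pi_f$ between $\psh/I$ and $\psh/A$ restricts to the full subcategories $\cE/I$ and $\cE/A$.
\end{proof}

\begin{rem}\label{rem:size}
For a large category $\cC$ one may take presheaves in a larger universe, but the theorem does not depend on having one. Objects and arrows of $\Cex$ are presented by finite diagrams in $\cC$. So both the hypothesis and the existence of a dependent product for each composable pair in $\Cex$ are first-order sentences about $\cC$. By the completeness theorem, an implication between them that holds for all small categories holds for all categories.
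\end{rem}

\section{Weak dependent products in homotopy categories}
\label{sec:ho}

Let $\cM$ be a model category in which all objects are cofibrant. Assume that it is right proper, meaning that weak equivalences are stable under pullback along fibrations. We take $\Ho\cM$ to have the same objects as $\cM$, and write $[t]$ for the image of an arrow $t$. If $F$ is fibrant, then every arrow $T\to F$ in $\Ho\cM$ has the form $[t]$, and $[t]=[t']$ exactly when $t$ and $t'$ are left homotopic~\cite[Theorem~1.2.10]{Hovey}. By fibrant replacement and factorisation, it follows that every cospan and every composable pair in $\Ho\cM$ is isomorphic to the image of one consisting of fibrations between fibrant objects. The next two lemmas are standard.

\begin{lem}\label{lem:lift}
Let $p\colon F\to G$ be a fibration with $G$ fibrant, and let $t\colon T\to G$ be in $\cM$. Every $\sigma\colon T\to F$ in $\Ho\cM$ with $[p]\sigma=[t]$ has the form $[s]$ with $ps=t$.
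\end{lem}

\begin{proof}
Write $\sigma=[s_0]$ and choose a left homotopy from $ps_0$ to $t$. As $T$ is cofibrant, the inclusion of an end of the cylinder is an acyclic cofibration. So the homotopy lifts along $p$ to one that starts at $s_0$. Let $s$ be its other end.
\end{proof}

\begin{lem}\label{lem:wpb}
Let $X\to J$ be a fibration with $J$ fibrant. For every $h\colon T\to W$ in $\cM/J$, the pullback square
\[
\xymatrix@C=3.5em@R=1.6em{
T\times_JX\ar[r]^{h\times X}\ar[d]_{\pr_1} & W\times_JX\ar[d]^{\pr_1}\\
T\ar[r]_h & W}
\]
becomes a weak pullback in $\Ho\cM$.
\end{lem}

\begin{proof}
Factor $W\to J$ as a weak equivalence $W\to W'$ followed by a fibration, and then factor $T\to W'$ in the same way through $T'$. By right properness, $W\times_JX\to W'\times_JX$ and $T\times_JX\to T'\times_JX$ are weak equivalences. The squares of $h$ and of $T'\to W'$ are therefore isomorphic in $\Ho\cM$, and we may assume that $T$ and $W$ are fibrant.

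Let $\tau\colon Z\to T$ and $\sigma\colon Z\to W\times_JX$ form a cone in $\Ho\cM$, and write $\tau=[t]$. Lemma~\ref{lem:lift} gives $\sigma=[s]$ with $\pr_1s=ht$. The pair $t,s$ factors through the pullback in $\cM$.
\end{proof}

The case $W=J$ gives weak pullbacks in $\Ho\cM$. Since $\Ho\cM$ also has finite products, computed on fibrant objects, it has all weak finite limits.

A \emph{weak dependent product} of $Y\xrightarrow{m}X\xrightarrow{n}J$ in $\cM$ consists of $w\colon W\to J$ and $e\colon W\times_JX\to Y$ over $X$ with the following property: for every $T\to J$ and every $s\colon T\times_JX\to Y$ over $X$, there is $h\colon T\to W$ over $J$ with $e(h\times X)=s$. In~\cite{EmFull} the evaluation is allowed to be defined on a weak pullback, provided that it depends only on the two projections. It then factors through the split epi onto the pullback, and we recover the form just given.

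\begin{theor}[{\cite[Theorem~4.10]{EmFull}}]\label{thm:ho}
Suppose that $\cM$ is right proper, that all its objects are cofibrant, and that it has weak dependent products. Then $\Ho\cM$ has dependent full diagrams, and $(\Ho\cM)_{\mathrm{ex}}$ is locally cartesian closed.
\end{theor}

\begin{proof}
It suffices to consider fibrations $Y\xrightarrow{m}X\xrightarrow{n}J$ with $J$ fibrant. Let $w\colon W\to J$ and $e$ be a weak dependent product. Lemma~\ref{lem:wpb}, applied to $w$, shows that
\[
(W,\ W\times_JX,\ [w],\ [\pr_1],\ [\pr_2],\ [e])
\]
is a diagram over $[m],[n]$. We check that it is full.

Let $(U',V',w',p',q',e')$ be any diagram over $[m],[n]$ in $\Ho\cM$. Write $w'=[t]$, and form the pullback $P=U'\times_JX$ of $t$ and $n$ in $\cM$. Since $V'$ is a weak pullback, there is $k\colon P\to V'$ in $\Ho\cM$ with $p'k=[\pr_1]$ and $q'k=[\pr_2]$. Then $[m]e'k=[\pr_2]$, so Lemma~\ref{lem:lift} gives $e'k=[s]$ for some $s\colon P\to Y$ over $X$ in $\cM$. Choose $h\colon U'\to W$ with $wh=t$ and $e(h\times X)=s$.

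By Lemma~\ref{lem:wpb}, the arrows $r_1=[\pr_1]$ and $r_2=[h\times X]$ make $P$ a weak pullback of $[h]$ and $W\times_JX\to W$. The equations~\eqref{eq:full} hold by construction. The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

As in~\cite{EmFull}, the theorem applies to simplicial sets with the Quillen model structure. It also applies to topological spaces, which have weak dependent products~\cite{CR}, with Str\o m's model structure~\cite{Strom}, in which every object is both fibrant and cofibrant. This recovers Emmenegger's answer to the question of Gran and Vitale.

\end{document}
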